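# Differentiability of fractional integrals of modular forms at irrational points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sum a(\lambda)e^{2\pi i\lambda z}$ be a holomorphic modular form of real weight $k>0$, and let $\alpha>k$. We determine exactly the irrational points at which $\sum_{\lambda>0} a(\lambda)\lambda^{-\alpha}e^{2\pi i\lambda x}$, or its real or imaginary part, is differentiable. We do the same for Peano derivatives of every order. One special case is Petrykiewicz's conjecture on Eisenstein series. For $\alpha>\max(k,1+k/2)$ we also prove that differentiability at an irrational point is equivalent to convergence of the termwise differentiated series. This determines the irrational points of convergence of the Hardy–Littlewood series $\sum n^{-\nu}e^{2\pi in^2x}$ for $1/2<\nu<1$.

## 1. Introduction

Write $e(z)=e^{2\pi iz}$ and $y=\operatorname{Im}z$. Powers and logarithms are principal, and fractions $p/q$ are reduced with $q\ge1$. For irrational $x$, let $r_n=p_n/q_n$ ($n\ge0$) be its convergents, and put
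$$\delta_n=x-r_n,\qquad d_n=|\delta_n|.$$

Throughout, $f(z)=\sum_{\lambda\in\Lambda}a(\lambda)e(\lambda z)$ is a function on the upper half-plane $\mathbb H$ of one of two types.

* **(M)** $f=g-g(i\infty)$, where $g\neq0$ is a modular form of real weight $k>0$ on a finite-index subgroup of $SL_2(\mathbb Z)$. It has a unitary multiplier system and is holomorphic on $\mathbb H$ and at the cusps.
* **(E)** $f$ is a nonzero complex multiple of $\sum_{n\ge1}\sigma_{k-1}(n)e(nz)$, where $k\ge2$ is any real number.

In both cases $\Lambda$ is an arithmetic progression of positive reals. For $\alpha>k$ set
$$f_\alpha(x)=\sum_{\lambda\in\Lambda}\frac{a(\lambda)}{\lambda^{\alpha}}e(\lambda x),\qquad c(p/q)=\lim_{y\to0^+}(qy)^kf(p/q+iy).$$
As shown below, the series converges uniformly on $\mathbb R$ and $c$ is a bounded function on $\mathbb Q$.

### 1.1. Previous results

Petrykiewicz [9] studied
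$$F_k(x)=\sum_{n\ge1}\frac{\sigma_{k-1}(n)}{n^{k+1}}\sin2\pi nx,\qquad G_k(x)=\sum_{n\ge1}\frac{\sigma_{k-1}(n)}{n^{k+1}}\cos2\pi nx .$$
For even $k$ she conjectured that $G_k$ is differentiable at every irrational $x$, and that $F_k$ is differentiable at such an $x$ exactly when $\sum q_n^{-k}\log q_{n+1}<\infty$. For $k=2$ she proved the necessity of this condition. She proved the two differentiability statements for $k=2$ under extra hypotheses such as $q_n^{-2}\log q_{n+4}\to0$. The statement about $F_k$ is still recorded as a conjecture in [7].

The best general result I know is due to Pastor [8], following [3, 5, 6]; see also [2]. If $g$ is not a cusp form, the Hölder exponent of $f_\alpha$ at an irrational $x$ is $\alpha-k+k/\tau_x$. Here $\tau_x$ is the exponent of approximation of $x$ by rationals $r$ with $c(r)\ne0$. This does not decide differentiability when the Hölder exponent equals $1$, and Pastor explicitly leaves that question open in the remark following his theorem on irrational points. For $F_k$, the undecided points are all the Liouville numbers.

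For $\sum n^{-\nu}e(n^2x)$ with $1/2<\nu\le1$, Rivoal and Seuret [10] gave sufficient conditions for convergence. For $\nu<1$, Seuret and Ubis [11] considered the numbers $q_{n+1}^{(1-\nu)/2}q_n^{-\nu/2}$ with $q_n\not\equiv2\pmod 4$. They proved convergence if these numbers are summable, and divergence if they do not tend to $0$. The case $\nu=1$ was settled by Chamizo, Córdoba and Ubis [4]. A related exact differentiability criterion, for the coefficients $\sigma_0(n)$, is due to Balazard and Martin [1].

### 1.2. New results

We call $U$ *$m$-differentiable at $x$* (in Peano's sense) if $U(x+h)=P(h)+o(|h|^m)$ for some polynomial $P$. One-sided versions are defined by restricting the sign of $h$. For $m=1$ and continuous $U$, this is ordinary differentiability.

When $\alpha\le m+k$, define
$$T_n=\frac{i^m\,c(r_n)}{q_n^{k}}\times\begin{cases}\log q_{n+1},&\alpha=m+k,\\ (-i\delta_n)^{\alpha-k-m},&\alpha<m+k.\end{cases}$$

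**Theorem 1.** *Let $\alpha>k$, let $m\ge1$ be an integer, let $x$ be irrational, and put $U=\operatorname{Re}f_\alpha$.*

*(a) If $\alpha\le m+k/2$, then $U$ is not $m$-differentiable at $x$.*

*(b) If $m+k/2<\alpha<m+k$, then $U$ is $m$-differentiable at $x$ if and only if $\sum\operatorname{Re}T_n$ converges and $T_n\to0$. It is right (respectively left) $m$-differentiable if and only if $\sum\operatorname{Re}T_n$ converges and $T_n\to0$ along odd (respectively even) $n$.*

*(c) If $\alpha=m+k$, then $U$ is $m$-differentiable at $x$ if and only if $\sum\operatorname{Re}T_n$ converges. The same condition characterises $m$-differentiability from either side.*

*(d) If $\alpha>m+k$, then $U\in C^m(\mathbb R)$.*

Replacing $f$ by $-if$ treats the imaginary part. Hence, in cases (b) and (c), $f_\alpha$ is $m$-differentiable at $x$ if and only if $\sum T_n$ converges. The new content is (b) and (c), which answer Pastor's question. Parts (a) and (d) use known arguments and complete the classification.

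**Theorem 2.** *Let $\alpha>\max(k,1+k/2)$ and let $x$ be irrational. Then $U=\operatorname{Re}f_\alpha$ is differentiable at $x$ if and only if*
$$\sum_{\lambda\in\Lambda}\operatorname{Re}\big(2\pi i\,a(\lambda)\lambda^{1-\alpha}e(\lambda x)\big)$$
*converges. In that case the sum is $U'(x)$.*

**Corollary 3 (Petrykiewicz's conjecture, for all real $k\ge2$).**

*(i) Neither $F_k$ nor $G_k$ is differentiable at a rational $r=p/q$. The function $G_k$ has one-sided derivatives there, and $G_k'(r^-)-G_k'(r^+)=2\pi^2\zeta(k)q^{-k}$.*

*(ii) $G_k$ is differentiable at every irrational.*

*(iii) $F_k$ is differentiable at an irrational $x$ if and only if $\sum q_n^{-k}\log q_{n+1}<\infty$. Moreover, uniformly for irrational $x$ and $0<|h|\le\frac12$,*
$$\frac{F_k(x+h)-F_k(x)}h=2\pi\zeta(k)\sum_{n\ge0}\frac{\log\min(q_{n+1},1/|h|)}{q_n^k}+O_k(1).$$

The last formula gives the exact modulus of continuity at each irrational point. It sharpens [9, Theorem 3].

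**Corollary 4.** *Let $x$ be irrational.*

*(i) Let $2\le k<\alpha<k+1$ and $u_n=q_{n+1}^{k+1-\alpha}q_n^{1-\alpha}$. Then $\sum\sigma_{k-1}(n)n^{-\alpha}\sin2\pi nx$ is differentiable at $x$ if and only if $\sum u_n<\infty$. The corresponding cosine series is differentiable at $x$ if and only if $\sum(-1)^nu_n$ converges.*

*(ii) Let $1/2<\nu<1$ and $S(p,q)=\sum_{j=1}^qe(pj^2/q)$. Then $\sum n^{-\nu}e(n^2x)$ converges if and only if the following series converges:*
$$\sum_{n\ge0}\frac{S(p_n,q_n)}{\sqrt{q_n}}\;e^{(-1)^ni\pi(1-\nu)/4}\;\frac{q_{n+1}^{(1-\nu)/2}}{q_n^{\nu/2}}.$$

**Method.** We subtract from $f$ its principal parts at all the convergents of $x$ simultaneously. The remainder satisfies bounds that are independent of the Diophantine nature of $x$ (Lemma 7). The subtracted part is an explicit lacunary series, which we analyse directly. For the theta function, main terms attached to convergents already appear in [4, 11]. Our treatment of the fractional integral of the remainder is close to [2, 8].

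## 2. Preliminaries

Put
$$s=\alpha-k>0,\qquad\beta=\alpha-k/2,\qquad\kappa=\max(k/2,\,k-1),\qquad b_n=c(r_n)q_n^{-k}.$$
In Section 3, implied constants depend only on $f,\alpha,m$ unless stated otherwise.

We use these standard facts about continued fractions. The sign of $\delta_n$ is $(-1)^n$, the sequence $d_n<1$ is strictly decreasing, and
$$q_{n+2}\ge2q_n,\qquad q_nq_{n+1}<d_n^{-1}<q_n(q_{n+1}+q_n),\qquad d_{n+2}\le d_n/2.\tag{1}$$
In particular,
$$\sum_{j>n}q_j^{-k}\ll q_{n+1}^{-k}\ll d_n^{k/2}.\tag{2}$$
By Legendre's theorem, $q|qx-p|\ge1/2$ if $p/q$ is not a convergent of $x$.

For $r=p/q$ let $D_r=\{z\in\mathbb H:|qz-p|^2\le2y\}$. On $D_r$ we have $q^2y\le2$.

**Lemma 5.** *The function $c$ is well defined and bounded. Uniformly in $r=p/q$ and $z\in D_r$,*
$$f(z)=c(r)\big(-i(qz-p)\big)^{-k}+O(y^{-k/2}).\tag{3}$$
*For $f=\sum\sigma_{k-1}(n)e(nz)$ we have $c\equiv\Gamma(k)\zeta(k)(2\pi)^{-k}$.*

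*Proof.* Choose $\gamma=\left(\begin{smallmatrix}p&p'\\q&q'\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ and write $z=\gamma w$. Then $qw+q'=-1/(qz-p)$ and $v:=\operatorname{Im}w=y/|qz-p|^2\ge1/2$.

*Type (M).* Up to unimodular constants, there are finitely many functions $g_\gamma(w)=(qw+q')^{-k}g(\gamma w)$. Their expansions at $\infty$ give $g_\gamma(w)=c_\gamma+O(e^{-\eta v})$ for $v\geq1/2$, with $c_\gamma$ bounded and $\eta>0$ fixed. The factor $(qw+q')^k$ is a unimodular constant times $(-i(qz-p))^{-k}$. The resulting error is $O(y^{-k/2}v^{k/2}e^{-\eta v})=O(y^{-k/2})$. The constant $g(i\infty)$ is absorbed because $y\le2$.

*Type (E), $k=2$.* We have $\sum\sigma_1(n)e(nz)=(1-E_2(z))/24$. The transformation law of $E_2$ gives
$$E_2(z)=(qz-p)^{-2}E_2(w)+O\big(q/|qz-p|\big).$$
The last term is $O(1/y)$, so the preceding argument gives (3) with $c=1/24$.

*Type (E), $k>2$.* Lipschitz's formula states that
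$$\sum_{d\ge1}d^{k-1}e(dz)=\frac{\Gamma(k)}{(2\pi)^{k}}\sum_{b\in\mathbb Z}(-i(z-b))^{-k}.$$
Apply it at $az$, sum over $a\ge1$, and extract $\gcd(a,b)$. This gives
$$\sum_{n\ge1}\sigma_{k-1}(n)e(nz)=\frac{\Gamma(k)\zeta(k)}{(2\pi)^k}\sum_{b/a\in\mathbb Q}\big(-i(az-b)\big)^{-k}.$$
Since $\mathbb Zz+\mathbb Z=(qz-p)(\mathbb Zw+\mathbb Z)$, the fractions other than $r$ contribute
$$\ll|qz-p|^{-k}\sum_{a\ge1}\sum_{b\in\mathbb Z}|aw+b|^{-k}\ll|qz-p|^{-k}v^{1-k}=y^{-k/2}v^{1-k/2}\ll y^{-k/2}.\qquad\square$$

For $0<y<1/2$, Minkowski's theorem shows that a shortest nonzero vector of $\mathbb Zz+\mathbb Z$ has squared length at most $2y<1$. Up to sign it is therefore $qz-p$ for a fraction $r(z)=p/q$, and $z\in D_{r(z)}$. Every other fraction $p'/q'$ satisfies
$$|q'z-p'|^2\ge|q'z-p'|\,|qz-p|\ge y,\tag{4}$$
because the lattice has covolume $y$. By (3), and by exponential decay as $y\to\infty$,
$$f(z)\ll y^{-k}\qquad(z\in\mathbb H).\tag{5}$$

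The next lemma follows an argument of Chamizo [3].

**Lemma 6.** *For irrational $x$ there are points $z_n\to x$, with imaginary parts $y_n>0$, such that $|z_n-x|\ll y_n$ and $|f(z_n)|\gg y_n^{-k/2}$ for large $n$.*

*Proof.* Take $z_n=r_n+itq_n^{-2}$ with $t\in(0,1]$ fixed, so that $|q_nz_n-p_n|^2=ty_n$.

For type (E), (3) gives $y_n^{k/2}|f(z_n)|\ge|c|t^{-k/2}-O(1)$, and we take $t$ small.

For type (M), $y_n^{k/2}|g(z_n)|=t^{-k/2}|g_\gamma(w)|$ for some $\gamma$ and some $w$ with $\operatorname{Im}w=1/t$. The finitely many functions $|g_\gamma|$ are periodic in $\operatorname{Re}w$ and have countably many zeros. Choose $t$ so that none of them vanishes on the line $\operatorname{Im}w=1/t$. They are then bounded below on that line, and $g-f$ is constant. $\square$

## 3. Subtracting the principal parts at the convergents

For irrational $x$ define the holomorphic function
$$R(z)=f(z)-\sum_{n\ge0}b_n\big(-i(z-r_n)\big)^{-k}\qquad(z\in\mathbb H).$$

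**Lemma 7.** *Uniformly in $x$,*
$$R(z)\ll y^{-k}|z-x|^{k/2}\qquad(z\in\mathbb H),\tag{6}$$
$$\int_{-\rho}^{\rho}|R(x+u+iy)|\,du\ll\rho\,y^{-\kappa}\log(1/y)\qquad(\rho>0,\ 0<y<\tfrac12).\tag{7}$$

*Proof.* For $y\ge1/2$, (6) follows from (5) and $\sum|b_n|\ll1$. Let $y<1/2$ and $r(z)=p/q$. By (3) and (4),
$$|R(z)|\ll y^{-k/2}+\sum_n\min\big(y^{-k/2},|q_nz-p_n|^{-k}\big)+B(z),\tag{8}$$
where $B(z)=0$ if $r(z)$ is a convergent of $x$, and $B(z)=|qz-p|^{-k}$ otherwise.

*Proof of (6).* Put $\rho=|z-x|\ge y$. Every fraction $p/q$ satisfies $|qz-p|\ge qy$ and
$$|qx-p|\le|qz-p|+q\rho\le(2\rho/y)|qz-p|.$$
Hence
$$|qz-p|\ge y\max\Big(q,\frac{|qx-p|}{2\rho}\Big).\tag{9}$$
For a non-convergent, taking the geometric mean and using Legendre's theorem gives $|qz-p|\ge y/(2\sqrt\rho)$. So $B(z)\ll y^{-k}\rho^{k/2}$.

For convergents, (9) and (1) give $|q_nz-p_n|\ge y\max(q_n,1/(4\rho q_{n+1}))$. By geometric summation, the terms of (8) with $q_n\ge\rho^{-1/2}$ or $q_{n+1}\le\rho^{-1/2}$ total $O(y^{-k}\rho^{k/2})$. At most one index remains, and it contributes at most $y^{-k/2}\le y^{-k}\rho^{k/2}$.

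*Proof of (7).* The sum in (8) is at most $\sum_n\min(y^{-k/2},(q_ny)^{-k})\ll y^{-k/2}\log(1/y)$. It remains to integrate $B(z)$, where $z=x+u+iy$ and $|u|\le\rho$. Suppose $r=r(z)$ is not a convergent, and recall that $q\le\sqrt{2/y}$.

If $|x-r|>2\rho$, then $|qz-p|\ge|qx-p|/2\ge1/(4q)\gg\sqrt y$. So $B(z)\ll y^{-k/2}$.

Otherwise $1/(2q^2)\le|x-r|\le2\rho$. Such fractions with $Q\le q<2Q$ exist only if $\rho Q^2\ge1/16$, and they are $1/(4Q^2)$-separated. So there are $O(\rho Q^2)$ of them. Put $k^*=\max(k,2)$. On $D_r$ we have $|qz-p|^{-k}\ll y^{(k^*-k)/2}|qz-p|^{-k^*}$. Each such fraction therefore contributes
$$\ll y^{(k^*-k)/2}q^{-k^*}y^{1-k^*}\le q^{-2}y^{-\kappa}$$
to the integral. Summing over the $O(\log(1/y))$ dyadic ranges proves (7). $\square$

**Proposition 8.** *For $\alpha>k$ the series $f_\alpha$ converges uniformly on $\mathbb R$, and*
$$f_\alpha(u)=\frac{(2\pi)^\alpha}{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}f(u+it)\,dt.\tag{10}$$
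*Moreover, for irrational $x$ and $N\geq 3$,*
$$\sum_{\lambda\le N}a(\lambda)e(\lambda x)=\frac{(2\pi)^k}{\Gamma(k)}\sum_nb_n\int_0^Nt^{k-1}e(t\delta_n)\,dt+O(N^\kappa\log^2N).\tag{11}$$

*Proof.* Let $\ell$ be the common difference of $\Lambda$, and first take $N\in\Lambda$ with $N\geq3$. Let $\chi$ be the continuous function that equals $e^{2\pi t/N}$ on $[0,N]$, vanishes outside $(-\ell,N+\ell)$, and is affine on the two remaining intervals. Both $\chi$ and $\chi'$ have total variation $O(1)$, so
$$\hat\chi(u)=\int\chi(t)e(-tu)\,dt\ll\min(N,|u|^{-1},u^{-2}).$$
Suppose $\Phi(z)=\int_0^\infty e(tz)\,d\mu(t)$ converges absolutely on $\mathbb H$. Fourier inversion gives, for real $x$,
$$\int_0^\infty\chi(t)e^{-2\pi t/N}e(tx)\,d\mu(t)=\int_{\mathbb R}\hat\chi(u)\,\Phi(x+u+i/N)\,du.\tag{12}$$

Take $\Phi=f$. By (5), $\sum_{\lambda\le N}a(\lambda)e(\lambda x)\ll N^k\log N$ uniformly in $x$. Partial summation gives the uniform convergence. Formula (10) holds termwise for $u\in\mathbb H$. It extends to real $u$ by Abel's theorem and dominated convergence, using (5).

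Now take $\Phi=R$. Since
$$(-iz)^{-k}=\frac{(2\pi)^k}{\Gamma(k)}\int_0^\infty t^{k-1}e(tz)\,dt,\tag{13}$$
the measure $\mu$ consists of the masses $a(\lambda)$ and the density $-\frac{(2\pi)^k}{\Gamma(k)}t^{k-1}\sum_nb_ne(-tr_n)$. This density is $O(t^{k-1})$. So the left side of (12) is the sum in (11) minus its main term, up to $O(N^{k-1})$. The right side is $O(N^\kappa\log^2N)$, by (7) and a dyadic decomposition in $|u|$. Passing to general $N$ costs another $O(N^{k-1})$. $\square$

Define $\psi$ on the closed upper half-plane by $\psi(0)=0$ and
$$\psi(v)=\begin{cases}\Gamma(-s)(-iv)^s,&s\notin\mathbb Z,\\[2pt]-\dfrac{(iv)^s}{s!}\log(-iv),&s\in\mathbb Z.\end{cases}$$
It is continuous. In both cases,
$$\psi^{(j)}(v)=i^j\,\Gamma(j-s)(-iv)^{s-j}\qquad(j>s,\ v\ne0).\tag{14}$$

**Proposition 9.** *Let $m<\beta$ and $A=(2\pi)^\alpha/\Gamma(k)$. There is $\eta>0$ such that, uniformly for irrational $x$ and $|h|\le1/2$,*
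$$f_\alpha(x+h)=A\sum_nb_n\psi(\delta_n+h)+P_x(h)+O(|h|^{m+\eta}).\tag{15}$$
*Here $P_x$ is a polynomial of degree at most $m$ with coefficients $O(1)$. At a rational $x=p/q$, the same holds with the sum replaced by $c(x)q^{-k}\psi(h)$ and with constants depending on $x$.*

*Proof.* Put $K(v)=\int_0^1t^{\alpha-1}(t-iv)^{-k}dt$, which is continuous for $\operatorname{Im}v\ge0$. The integral in (10), at $u=x+h$, equals
$$\sum_nb_nK(\delta_n+h)+\int_0^1t^{\alpha-1}R(x+h+it)\,dt+\int_1^\infty t^{\alpha-1}f(x+h+it)\,dt.$$
The last term is smooth in $h$, with each derivative uniformly bounded.

For the first term, fix an integer $j>s$. For $v\in\mathbb H$, the beta integral and (14) give
$$K^{(j)}(v)=\frac{\Gamma(\alpha)}{\Gamma(k)}\psi^{(j)}(v)-i^j\frac{\Gamma(k+j)}{\Gamma(k)}\int_1^\infty t^{\alpha-1}(t-iv)^{-k-j}dt.$$
Hence $K=\frac{\Gamma(\alpha)}{\Gamma(k)}\psi+H$ with $H$ holomorphic in $\operatorname{Im}v>-1$. The function $\sum b_nH(\delta_n+h)$ is again smooth, with each derivative uniformly bounded.

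For the middle term, (6) and Cauchy's estimates give $R^{(j)}(x+h+it)\ll_j t^{-k/2-j}$ when $|h|\le t$. Since $m<\beta$, the polynomial
$$\sum_{j\le m}\frac{h^j}{j!}\int_0^1t^{\alpha-1}R^{(j)}(x+it)\,dt$$
has bounded coefficients. Subtract it from the middle term. By (6), the range $t\le|h|$ contributes
$$\ll|h|^{k/2}\int_0^{|h|}t^{s-1}dt+\sum_{j\le m}|h|^j\int_0^{|h|}t^{\beta-j-1}dt\ll|h|^\beta.$$
By Taylor's theorem, the range $t>|h|$ contributes $\ll|h|^{m+1}\int_{|h|}^1t^{\beta-m-2}dt$. Thus (15) holds with $\eta=\frac12\min(1,\beta-m)$.

If $x$ is rational, define $R$ by subtracting only the principal part at $x$. Every other fraction $p'/q'$ has $q'|q'x-p'|\gg_x1$, which replaces Legendre's theorem in the proof of (6). The rest is unchanged. $\square$

## 4. Proof of Theorem 1

### 4.1. Parts (d) and (a)

In case (d), Proposition 8 shows that the series differentiated $j$ times converges uniformly for each $j\le m$. So $U\in C^m$.

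For (a) we use Hardy's classical argument in its wavelet form (compare [6, 8]). Fourier inversion in (13), with exponent $\alpha+1$, gives for real $\lambda$
$$\int_{\mathbb R}e(\lambda u)\big(-i(z-u)\big)^{-\alpha-1}du=\frac{(2\pi)^{\alpha+1}}{\Gamma(\alpha+1)}\max(\lambda,0)^\alpha e(\lambda z).$$
By uniform convergence,
$$f(z)=\frac{2\Gamma(\alpha+1)}{(2\pi)^{\alpha+1}}\int_{\mathbb R}U(u)\big(-i(z-u)\big)^{-\alpha-1}du.$$
This kernel annihilates polynomials of degree less than $\alpha$, as one sees by closing the contour in the lower half-plane.

Suppose $U$ is $m$-differentiable at $x$ with $m\ge\beta$. Then $U(x+h)=P(h)+\epsilon(h)|h|^\beta$, where $\deg P\le\beta<\alpha$, the function $\epsilon$ is bounded on $\mathbb R$, and $\epsilon(h)\to0$ as $h\to0$. As $z\to x$ with $|z-x|\ll y$, dominated convergence gives
$$f(z)\ll y^{\beta-\alpha}\int_{\mathbb R}\frac{|\epsilon(yt)|\,|t|^\beta}{(1+|t|)^{\alpha+1}}\,dt=o(y^{-k/2}).$$
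This contradicts Lemma 6.

### 4.2. A common reduction for (b) and (c)

Now $s\le m<\beta$. By (15), we may replace $U(x+h)$ by
$$V(h)=\operatorname{Re}\sum_nb_n\psi(\delta_n+h).$$
In the rest of this section, the only property of the $b_n$ that we use is $b_n\ll q_n^{-k}$.

For real $\delta,h\ne0$ put
$$\Delta(\delta,h)=\frac{m!}{h^m}\Big(\psi(\delta+h)-\sum_{j<m}\psi^{(j)}(\delta)\frac{h^j}{j!}\Big).$$
Then $\Delta(\delta,h)\to\psi^{(m)}(\delta)$ as $h\to0$. Suppose that
$$\sum_n|b_n\psi^{(j)}(\delta_n)|<\infty\quad(j<m),\qquad D(h):=\operatorname{Re}\sum_nb_n\Delta(\delta_n,h)\ll\log\frac1{|h|}.\tag{16}$$
Then $V(h)=Q(h)+h^mD(h)/m!$, where $Q$ is a polynomial of degree less than $m$ and $h^mD(h)=o(|h|^{m-1})$. Consequently, **under (16), $V$ is $m$-differentiable at $0$ if and only if $D(h)$ has a finite limit as $h\to0$.** The same holds on each side separately.

### 4.3. Part (c)

Write $L_n=\log(1/d_n)$.

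**Lemma 10.** *Let $w_n\ll q_n^{-k}$ be complex numbers. Let $g_n(L)=\min(L,L_n)+O(1)$ uniformly in $n$ and $L\ge0$, and suppose that each $g_n$ has a limit $g_n(\infty)$. Then $\operatorname{Re}\sum w_ng_n(L)$ has a finite limit as $L\to\infty$ if and only if $\sum\operatorname{Re}(w_n)\log q_{n+1}$ converges. The limit is then $\sum\operatorname{Re}(w_ng_n(\infty))$.*

*Proof.* The $O(1)$ terms are handled by dominated convergence. So consider $\phi(L)=\sum\operatorname{Re}(w_n)\min(L,L_n)$. It is affine on each $[L_j,L_{j+1}]$, and by (2),
$$\phi(L_j)=\sum_{n\le j}\operatorname{Re}(w_n)L_n+O\big(d_j^{k/2}L_j\big).$$
The error tends to $0$. Hence $\phi$ has a finite limit exactly when $\sum\operatorname{Re}(w_n)L_n$ converges, and the two values agree. Finally, $L_n=\log q_{n+1}+O(\log2q_n)$ and $\sum q_n^{-k}\log2q_n<\infty$. $\square$

Let $s=m$. Then $\psi$ is $C^{m-1}$ on $\mathbb R$ and smooth away from $0$. So $\Delta$ is bounded on the set $\max(|\delta|,|h|)=1$. For $t>0$ we have $\Delta(t\delta,th)=\Delta(\delta,h)-i^m\log t$. Therefore
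$$\Delta(\delta_n,h)=i^m\min\big(\log(1/|h|),L_n\big)+O(1).\tag{17}$$
Thus (16) holds. Apply Lemma 10 with $w_n=i^mb_n$ and $g_n(L)=i^{-m}\Delta(\delta_n,\pm e^{-L})$. Each one-sided limit of $D$ exists exactly when $\sum\operatorname{Re}T_n$ converges, and the two limits are then equal. This proves (c).

### 4.4. Part (b)

Let $s<m<\beta$. By (14),
$$b_n\psi^{(m)}(\delta_n)=\Gamma(m-s)T_n,\qquad|T_n|=|b_n|d_n^{s-m}.$$

**Step 1. If $T_n\to0$, then right, left and two-sided $m$-differentiability are each equivalent to convergence of $\sum\operatorname{Re}T_n$.**

For $j<m$ we have
$$|b_n\psi^{(j)}(\delta_n)|\ll|b_n|d_n^{s-j}\log(2/d_n)\ll|T_n|d_n^{1/2},$$
which is summable.

Next, $\Delta(t\delta,th)=t^{s-m}\Delta(\delta,h)$ for $t>0$. This also holds for integer $s$, because rescaling the logarithm adds only a polynomial of degree $s<m$. With $\eta=\frac12\min(1,m-s)$, Taylor's theorem and the growth of $\psi$ give
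$$\Delta(\pm1,t)=\psi^{(m)}(\pm1)+O(|t|)\quad(|t|\le1),\qquad\Delta(\pm1,t)\ll|t|^{-\eta}\quad(|t|\ge1).$$
Hence
$$D(h)=\Gamma(m-s)\sum_{d_n\ge|h|}\operatorname{Re}T_n+O\Big(\sum_n|T_n|\min\Big(\frac{|h|}{d_n},\frac{d_n}{|h|}\Big)^{\eta}\Big).$$
By (1), the weights in the error term have bounded sum, and each tends to $0$ with $h$. So the error is $o(1)$. The main sum has $O(\log(1/|h|))$ terms, so (16) holds. As $|h|$ decreases, the main sum runs through all the late partial sums of $\sum\operatorname{Re}T_n$. This proves Step 1.

**Step 2. Large terms occur only at isolated scales.**

We have $|T_n|\ll(q_n^2d_n)^{-k/2}d_n^{\beta-m}$. So $q_n^2d_n\to0$ along any infinite set of indices on which $|T_n|$ is bounded away from $0$. By (1), $d_n/d_{n-1}\le2q_n^2d_n$ and $d_{n+1}/d_n\le4q_n^2d_n$. Along any such set, therefore,
$$d_n/d_{n-1}\to0,\qquad d_{n+1}/d_n\to0.\tag{18}$$

**Step 3. For right differentiability, we may replace $T_n$ by $\operatorname{Re}T_n$ for all even $n$.**

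Let $\omega=i/\psi^{(m)}(1)$. By (14), $\operatorname{Re}(\omega\psi(v))$ is a polynomial on $v>0$. For each even $n$, subtract from $b_n$ the real multiple of $\omega$ that makes $T_n$ real. This multiple is $O(|b_n|)$, and $\operatorname{Re}T_n$ is unchanged. Since $\delta_n>0$ for even $n$, the function $V$ changes only by a polynomial on $h\ge0$.

**Step 4. After this replacement, right $m$-differentiability implies $T_n\to0$.**

Suppose instead that $|T_n|\ge\epsilon>0$ along an infinite set. Let $n\to\infty$ in that set. Passing to a subsequence, assume that $n$ has fixed parity and that $b_n/|b_n|\to w$.

Fix an integer $J>\alpha$. For $h\in I_n=[d_n/2,2d_n]$ and $j\ne n$, (18) gives $|\delta_j+h|\gg\max(d_j,d_n)$. Using (14), (1) and (2),
$$\sum_{j\ne n}|b_j\psi^{(J)}(\delta_j+h)|\ll\sum_{j<n}q_j^{J-\alpha}q_{j+1}^{J-s}+d_n^{k/2}d_n^{s-J}\ll q_n^{2(J-\beta)}+d_n^{\beta-J}\ll d_n^{\beta-J}.$$
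By Taylor's theorem, the part of $V$ with $j\ne n$ is within $O(d_n^\beta)=o(d_n^m)$ of a polynomial of degree less than $J$ on $I_n$. By assumption, $V$ itself is within $o(d_n^m)$ of such a polynomial. Hence so is the single term $\operatorname{Re}(b_n\psi(\delta_n+h))$.

Put $h=d_nt$ and divide by $|b_n|d_n^s=|T_n|d_n^m$. The polynomials of degree less than $J$ form a closed subspace of $C[\frac12,2]$. It follows that
$$t\mapsto\operatorname{Re}\big(w\,\psi((-1)^n+t)\big)$$
is a polynomial on $[\frac12,2]$. We show that this is impossible.

* *$n$ even.* By Step 3, $w\psi^{(m)}(1)$ is real and nonzero. The $m$th derivative is then a nonzero multiple of $(1+t)^{s-m}$, which is not a polynomial.
* *$n$ odd, $s\notin\mathbb Z$.* Put $v=t-1$. On the two sides of $v=0$ the function equals $\Gamma(-s)\operatorname{Re}(we^{\mp i\pi s/2})|v|^s$. Both coefficients would have to vanish, which is impossible since $e^{i\pi s}\notin\mathbb R$.
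* *$n$ odd, $s\in\mathbb Z$.* With $v=t-1$, the function equals $v^s(a\log|v|+b\operatorname{sgn}v)$ with $(a,b)\ne(0,0)$. It is not smooth at $v=0$.

Steps 1, 3 and 4 give the criterion for right differentiability. The argument for $h<0$ is the same with the parities exchanged. Two-sided differentiability therefore forces $T_n\to0$ along all $n$, and Step 1 then gives the two-sided criterion. This completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 2

Take $m=1$. If $s>1$, the result follows from uniform convergence, so assume $s\le1$. The hypothesis on $\alpha$ says exactly that $\alpha-1>\kappa$. Partial summation in (11) therefore gives
$$\sum_{\lambda\le N}a(\lambda)\lambda^{1-\alpha}e(\lambda x)=\frac{(2\pi)^k}{\Gamma(k)}\sum_nb_n\int_1^Nt^{-s}e(t\delta_n)\,dt+C+o(1)\tag{19}$$
as $N\to\infty$ through real values, for some constant $C$.

*The case $s=1$.* The integral equals $\min(\log N,L_n)+O(1)$ and has a limit for each $n$. By Lemma 10 with $w_n=ib_n$, the differentiated series converges exactly when $\sum\operatorname{Re}T_n$ does. This is the criterion of Theorem 1(c).

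*The case $s<1$.* Put $W_n(N)=ib_n\int_0^Nt^{-s}e(t\delta_n)\,dt$ and $W=\sum_n W_n$. By (19), the differentiated series converges exactly when $\operatorname{Re}W(N)$ has a finite limit. The trivial bound gives
$$W_n(N)\ll|T_n|(Nd_n)^{1-s}.$$
The gamma integral and an integration by parts give
$$W_n(N)=\Gamma(1-s)(2\pi)^{s-1}T_n+O\big(|T_n|(Nd_n)^{-s}\big).\tag{20}$$
If $T_n\to0$, it follows as in Step 1 that
$$W(N)=\Gamma(1-s)(2\pi)^{s-1}\sum_{d_n\ge1/N}T_n+o(1).$$
In view of Theorem 1(b), it remains to show that convergence of $\operatorname{Re}W(N)$ forces $T_n\to0$.

Suppose $T_n\not\to0$. Then, for some $\epsilon>0$, infinitely many $n$ satisfy
$$|T_n|\ge\epsilon\big(1+\max_{j<n}|T_j|\big).$$
This is clear if $(T_n)$ is bounded; otherwise take the indices of record values. Pass to a subsequence of these $n$ with fixed parity and with $b_n/|b_n|\to w$. Then (18) holds along it.

Fix $\tau\in[1,2]$ and consider $W(\tau/d_n)-W(1/d_n)$. By (2), the indices $j>n$ contribute
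$$\ll d_n^{k/2}d_n^{s-1}=d_n^{\beta-1}=o(|T_n|).$$
By (20), the indices $j<n$ contribute
$$\ll\sum_{j<n}|T_j|(d_n/d_j)^s\ll|T_n|(d_n/d_{n-1})^s=o(|T_n|).$$
If $\operatorname{Re}W$ converges, we may divide by $|T_n|$ and pass to the limit. This yields
$$\operatorname{Re}\Big(iw\int_1^\tau t^{-s}e(\pm t)\,dt\Big)=0\qquad(1\le\tau\le2).$$
Differentiating gives $\operatorname{Re}(iw\,e(\pm\tau))\equiv0$, which is impossible since $|w|=1$.

*The value of the derivative.* The function $\operatorname{Re}f_\alpha(x+iy)$ is the Poisson integral of $U$. By Fatou's theorem, its $x$-derivative tends to $U'(x)$ as $y\to0^+$ whenever $U'(x)$ exists. By Abel's theorem, it also tends to the sum of the differentiated series. $\square$

## 6. The corollaries and two examples

**Proof of Corollary 3.** Take $f=\sum\sigma_{k-1}(n)e(nz)$, $\alpha=k+1$ and $m=1$. Then $f_\alpha=G_k+iF_k$. By Lemma 5, $c$ is a positive constant and $Ac=2\pi\zeta(k)$. For real $h$,
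$$\psi(h)=-\tfrac\pi2|h|-ih\log|h|.$$
So the rational case of Proposition 9 gives (i).

At an irrational point, $T_n=ic\,q_n^{-k}\log q_{n+1}$ is purely imaginary. Theorem 1(c), applied to $f$ and to $-if$, gives (ii) and the criterion in (iii). The uniform formula follows from (15), (17) and $L_n=\log q_{n+1}+O(\log2q_n)$. $\square$

The statements about $G_k$ can also be deduced from the sawtooth representation suggested by Zagier and recorded in [9].

**Proof of Corollary 4.** Let $m=1$ and $0<s<1<\beta$. By (1) and the subadditivity of $t^{1-s}$,
$$0\le q_n^{-k}d_n^{s-1}-q_{n+1}^{1-s}q_n^{1-\alpha}\le q_n^{2-2\beta}.$$
Hence, up to an absolutely summable error,
$$T_n=i\,c(r_n)\,e^{(-1)^ni\pi(1-s)/2}\,q_{n+1}^{1-s}q_n^{1-\alpha}.\tag{21}$$

For (i), $c$ is a positive constant. The real part of (21) is a nonzero constant times $(-1)^nu_n$, and the imaginary part is a nonzero constant times $u_n$. Convergence of either series implies $T_n\to0$. Now apply Theorem 1(b) to $f$ and to $-if$.

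For (ii), take $f=\sum_{n\ge1}e(n^2z)$, which is of type (M) with $k=1/2$, and take $\alpha=1+\nu/2$. Splitting $n$ into residue classes modulo $q$ gives $c(p/q)=S(p,q)/(2\sqrt{2q})$. Apply Theorems 1(b) and 2 to $f$ and to $-if$, and use (21) with $1-s=(1-\nu)/2$. $\square$

Both examples below are in the setting of Corollary 4(i).

**Example 1 (conditional convergence matters).** Changing the partial quotient $a_{n+1}$ by one changes $u_n$ by at most $q_n^{2-2\beta}$, and $a_{n+1}=1$ gives $u_n\ll q_n^{2-2\beta}$. We can therefore choose $x$ with $u_n=1/n+O(q_n^{2-2\beta})$ for $n\geq1$. At this point the cosine series is differentiable and the sine series is not.

**Example 2 (the condition $T_n\to0$ cannot be dropped).** Take $f=e^{-i\pi(1-s)/2}\sum\sigma_{k-1}(n)e(nz)$. Choose $x$ with $a_{n+1}=1$ for odd $n$ and $a_{n+1}\ge e^{q_n}$ for even $n$. The $T_n$ with odd $n$ are absolutely summable. Those with even $n$ are purely imaginary and unbounded. By Theorem 1(b), $\operatorname{Re}f_\alpha$ has a finite right derivative at the irrational point $x$, but no finite left derivative.
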